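\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[theo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Heis}{\mathbb{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Scal}{\mathrm{Scal}_W}
\newcommand{\Sp}{\mathrm{Sp}(2n,\R)}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The contact Yamabe invariant and connected sum]{The contact Yamabe invariant and connected sum: a proof by localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dietrich's theorem that attaching a handle does not lower the contact Yamabe invariant $\sigma_c$, and of the resulting Kobayashi inequality for connected sums. It covers all dimensions and both signs of $\sigma_c$. A single partition of unity replaces the curvature estimates and the analysis on a long cylinder used in earlier proofs.
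\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{Yamabe invariant} of a compact manifold is obtained by minimizing the total scalar curvature among the unit volume metrics of a conformal class, and then taking the supremum over all classes. O.~Kobayashi bounded the invariant of a connected sum from below in terms of the invariants of the summands \cite{Kob87}.

There is a parallel theory for a compact contact manifold $(M,H)$ of dimension $2n+1$ which is \emph{SPC}, that is, which carries a strictly pseudoconvex CR structure $J$. D.~Jerison and J.~Lee associated with each $J$ a constant $Y_{CR}(M,H,J)$ \cite{JL87}. The supremum of these constants is the \emph{contact Yamabe invariant} $\sigma_c(M,H)$, first considered by C.-T.~Wu (see \cite{Die21}). Gluing results which preserve the positivity of $Y_{CR}$ are due to W.~Wang and to J.-H.~Cheng and H.-L.~Chiu for spherical structures \cite{Wan03,CC18}, and to J.-H.~Cheng, H.-L.~Chiu and P.~T.~Ho in dimension $3$ \cite{CCH19}. G.~Dietrich obtained the following two quantitative statements, which we prove anew.

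\begin{theo}[{\cite[Theorem 1.2]{Die21}}]\label{handle}
If $(\tilde M,\tilde H)$ results from attaching a handle to a compact SPC manifold $(M,H)$, then it is SPC and
$$\sigma_c(\tilde M,\tilde H)\geq\sigma_c(M,H).$$
\end{theo}

\begin{theo}[{\cite[Theorem 1.3]{Die21}}]\label{sum}
For $i=1,2$, let $(M_i,H_i)$ be a compact SPC manifold of dimension $2n+1$, and set $\sigma_i=\sigma_c(M_i,H_i)$. Then
$$\sigma_c\big((M_1,H_1)\#(M_2,H_2)\big)\geq\Phi(\sigma_1,\sigma_2),$$
where
$$\Phi(a,b):=\begin{cases}-\left(|a|^{n+1}+|b|^{n+1}\right)^{\frac1{n+1}}&\text{if } a\leq0\text{ and }b\leq 0,\\ \min(a,b)&\text{otherwise.}\end{cases}$$
\end{theo}

The proofs in \cite{Die21,CCH19} follow Kobayashi's, and have two stages. First, $J$ is made spherical near two points while the Webster curvature changes by a uniformly small amount. This takes a matching of jets or the Chern--Moser normal form, a special cut-off function, estimates on the curvature of the deformed structure, and a continuity result for $Y_{CR}$. Second, a long cylinder is inserted, and an almost minimizing function is cut along a slice of small energy and then extended. This takes a positive lower bound for the curvature of the cylinder. The curvature of the natural cylindrical contact form has zeros, and in \cite{CC18} a better form is found by solving a subelliptic equation.

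We need neither the uniform control of the curvature nor the cylinder. We glue at a small scale $\eps$, using an arbitrary cut-off function. Once magnified, the whole gluing region converges smoothly to an annulus in the Heisenberg group. We then split any test function $f$ into $f\cos\alpha$ and $f\sin\alpha$. The first piece lives where $J$ has not been changed, and the second lives in the annulus. The cost of the splitting is controlled by the $L^{2n+2}$ norm of the horizontal derivative of $\alpha$, which can be made arbitrarily small. No curvature is computed, and no Sobolev inequality or solution of the CR Yamabe problem is used. Besides the conformal covariance of the Yamabe functional, we rely on the theorems of Darboux and Gray and, as in \cite{Die21}, on embeddability when $n\geq2$.

The tools themselves are classical. The splitting identity is the IMS localization formula (see \cite{Sim83}), and $\alpha$ is the usual logarithmic cut-off. Comparing a glued manifold with the original one and with a model space is the principle behind the Riemannian surgery theorem of B.~Ammann, M.~Dahl and E.~Humbert \cite{ADH13}. The handle is Wang's, and other borrowings are indicated where they occur. Our contribution is the observation that one localization absorbs both the handle and the deformation of $J$.

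Sections \ref{geom} to \ref{attach} set up the definitions. Both theorems are proved in Section \ref{kob}. The estimate for circle bundles in \cite{Die21} is independent of them and is not discussed here.

\section{Contact and CR geometry}\label{geom}

\subsection{Conventions}

Manifolds are smooth, of dimension $2n+1\geq3$, without boundary, and possibly disconnected. Contact structures are cooriented, and contact forms and contact maps respect the coorientations. For a contact manifold $(M,H)$ with contact form $\theta$, let $\cJ(M,H)$ be the set of integrable complex structures $J$ on $H$ whose \emph{Levi form} $d\theta(\cdot,J\cdot)$ is positive definite. Integrability means that the $i$-eigenbundle $T^{1,0}$ of $J$ is closed under brackets, and it is automatic if $n=1$. For $J\in\cJ(M,H)$, we call $(M,H,J)$ an \emph{SPCR manifold}.

The pair $(J,\theta)$ determines a measure $dV=|\theta\wedge d\theta^n|$, a norm on $H^*$ dual to the Levi form, and the Webster scalar curvature $\Scal(J,\theta)$. The latter is a smooth function of a finite jet of $(J,\theta)$. Replacing $(J,\theta)$ with $(-J,-\theta)$ on a component changes none of these three objects, so fixing the coorientation has no effect on $\sigma_c$. We write $d_bu=du|_H$.

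\begin{theo}[Gray; see {\cite[Theorem 2.2.2]{Gei08}}]\label{gray}
Let $(H_s)_{0\leq s\leq s_0}$ be a smooth family of contact structures on a manifold, independent of $s$ outside a compact set $C$. There is a smooth isotopy $(g_s)$, with $g_0=\mathrm{id}$ and $g_s=\mathrm{id}$ outside $C$, such that $(g_s)_*H_0=H_s$.
\end{theo}

\noindent The assertion on the support comes with the usual proof. If $H_s=\ker\theta_s$, the isotopy is generated by the field $X_s\in H_s$ such that $\iota_{X_s}d\theta_s+\dot\theta_s$ vanishes on $H_s$, and $X_s=0$ outside $C$.

An immersion $G=(G_1,\dots,G_{n+1})$ of a $(2n+1)$-manifold into $\C^{n+1}$ induces a hyperplane field with an integrable complex structure. Both depend smoothly on $dG$: the forms $dG_j$ are a basis of the annihilator of $T^{0,1}=\overline{T^{1,0}}$. We use Boutet de Monvel's embedding theorem in its local form.

\begin{theo}[\cite{Bou75}]\label{embed}
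On a compact SPCR manifold with $n\geq2$, the CR structure is induced near each point by a smooth embedding into $\C^{n+1}$.
\end{theo}

\subsection{The Heisenberg group}\label{heis}

On $\Heis=\C^n\times\R$, with coordinates $(z,t)$, set
$$\theta_0=dt+i\sum_j(z_j\,d\bar z_j-\bar z_j\,dz_j),\qquad w=t+i|z|^2,\qquad\rho=|w|^{1/2},\qquad B_r=\{\rho\leq r\}.$$
We identify each fibre of $H_0=\ker\theta_0$ with $\C^n$ by means of $dz$. Then $d\theta_0$ is a constant symplectic form on $\C^n$. For an open set $\Omega\subset\Heis$, an element of $\cJ(\Omega,H_0)$ becomes a map from $\Omega$ to the set of linear complex structures compatible with this form. The constant map $J_0=i$ is the standard structure, and $\Scal(J_0,\theta_0)=0$. Three kinds of contact maps will be used.

\begin{itemize}
\item The \emph{dilations} $\delta_s(z,t)=(sz,s^2t)$, for $s>0$, preserve $J_0$ and satisfy $\delta_s^*\theta_0=s^2\theta_0$.
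\item The connected group $\Sp$ acts by $S(z,t)=(Sz,t)$ and preserves $\theta_0$. It is transitive on compatible linear complex structures.
\item The \emph{inversion} $R$ of $\Heis\setminus\{0\}$ is given by $(z,w)\mapsto(-iz/w,-1/w)$. It is an involution which preserves $J_0$, and $\rho\circ R=1/\rho$.
\end{itemize}

If $0\in\Omega$, any $J\in\cJ(\Omega,H_0)$ can thus be normalized by an element of $\Sp$ so that $J(0)=J_0$. Since $\delta_\eps$ acts on the fibres of $H_0$ as a scalar, we then have
\begin{equation}\label{blow}
\delta_\eps^*J=J\circ\delta_\eps\longrightarrow J_0\quad\text{in }C^\infty_{\mathrm{loc}}(\Heis)\quad\text{as }\eps\to0.
\end{equation}

\section{The CR and contact Yamabe invariants}\label{yam}

Let $q=2+\frac2n$, so that $\frac q2$ and $n+1$ are conjugate exponents. On an SPCR manifold with contact form $\theta$, the \emph{energy} of a real function $u\in C_c^\infty(M)$ is
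$$E(u)=E_{J,\theta}(u):=\int_M\left(q|d_bu|^2+\Scal(J,\theta)u^2\right)dV.$$

\begin{defi}
For an SPCR manifold $(M,H,J)$, we set
$$Y_{CR}(M,H,J):=\inf\left\{E(u)\ :\ u\in C_c^\infty(M),\ \|u\|_q=1\right\}.$$
For a compact SPC manifold, $\sigma_c(M,H):=\sup_{J\in\cJ(M,H)}Y_{CR}(M,H,J)$.
\end{defi}

The energy and the $L^q$ norm of $u$ for the form $h^{2/n}\theta$ equal those of $hu$ for the form $\theta$ \cite{JL87}. Hence $Y_{CR}$ does not depend on $\theta$. Extension by zero shows that it does not decrease when $M$ is replaced with an open subset.

If $M$ is compact, $Y_{CR}$ is finite by H\"older's inequality. Replacing $u$ with $(u^2+s^2)^{1/2}$ and letting $s\to0$ shows that positive functions give the same infimum. We thus recover the usual definition, as the infimum of the total Webster curvature of the unit volume forms $u^{2/n}\theta$.

Let $Y_0:=Y_{CR}(\Heis,H_0,J_0)$. The following bound is due to Jerison and Lee \cite{JL87}; we include its short proof.

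\begin{lemm}\label{upper}
Every compact SPCR manifold satisfies $Y_0\geq\max\left(Y_{CR}(M,H,J),0\right)$.
\end{lemm}

\begin{proof}
We have $Y_0\geq0$ because $\Scal(J_0,\theta_0)=0$. Take a Darboux chart of $M$ in which $J(0)=J_0$, and let $u\in C_c^\infty(\Heis)$ with $\|u\|_q=1$. For small $\eps$, the domain of $\delta_\eps^*J$ contains the support of $u$, and it is CR isomorphic to an open subset of $M$. Hence $Y_{CR}(M,H,J)\leq E_{\delta_\eps^*J,\theta_0}(u)$, which tends to $E_{J_0,\theta_0}(u)$ by \eqref{blow}.
\end{proof}

\section{Handle attaching on a contact manifold}\label{attach}

\begin{defi}\label{defh}
Let $(M,H)$ be a compact contact manifold, and let $\varphi_1,\varphi_2:B_2\to M$ be contact embeddings with disjoint images. Remove $\varphi_1(B_{1/2})$ and $\varphi_2(B_{1/2})$ from $M$, and identify
$$\varphi_1(x)\sim\varphi_2(Rx)\qquad\text{for }\tfrac12<\rho(x)<2.$$
The resulting compact contact manifold $M(\varphi_1,\varphi_2)$ is obtained from $M$ by \emph{attaching a handle}. When $M=M_1\sqcup M_2$ and $\varphi_i$ takes values in $M_i$, it is the \emph{connected sum}.
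\end{defi}

This includes the SPC handle attaching of \cite{Wan03,Die21}. There the $\varphi_i$ are CR charts for a structure which is spherical near two points, and the annuli $\{r<\rho<1\}$ are identified by $\delta_rRA$, with $A\in U(n)$. Since $\delta_rR\delta_{\sqrt r}=\delta_{\sqrt r}R$, and since the width of the overlap does not affect the quotient, the result is $M(\varphi_1A^{-1}\delta_{\sqrt r},\varphi_2\delta_{\sqrt r})$.

The next lemma, a standard use of Gray's theorem, allows us to adapt the charts to a given $J$ without changing the contact manifold.

\begin{lemm}\label{indep}
Let $S_1,S_2\in\Sp$. For small $\eps>0$, the manifolds $M(\varphi_1,\varphi_2)$ and $M(\varphi_1S_1\delta_\eps,\varphi_2S_2\delta_\eps)$ are contactomorphic.
\end{lemm}

\begin{proof}
Choose smooth paths $S_i^s$ from the identity to $S_i$, and take $\eps<1$ so small that $S_i^s\delta_\eps(B_2)\subset B_2$ along them. Deform $\varphi_i$ to $\varphi_i\delta_\eps$ through dilations, and then to $\varphi_iS_i\delta_\eps$ through the maps $\varphi_iS_i^s\delta_\eps$. After reparametrization, this is a smooth path of pairs of contact embeddings with disjoint images. Performing the gluing on each slice of $M\times[0,1]$ gives a proper submersion onto $[0,1]$, hence a trivial bundle. Its fibres carry a smooth family of contact structures, and Theorem \ref{gray} applies.
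\end{proof}

\section{The Kobayashi inequality}\label{kob}

\subsection{Monotonicity of \texorpdfstring{$\sigma_c$}{the invariant} under handle attaching}

Theorem \ref{handle} follows from the next statement by taking the supremum over $J$.

\begin{theo}\label{main}
Let $(M,H,J)$ be a compact SPCR manifold, and let $(\tilde M,\tilde H)=M(\varphi_1,\varphi_2)$. There are structures $\tilde J_\eps\in\cJ(\tilde M,\tilde H)$, defined for small $\eps>0$, such that
$$\liminf_{\eps\to0}Y_{CR}(\tilde M,\tilde H,\tilde J_\eps)\geq Y_{CR}(M,H,J).$$
\end{theo}

To construct $\tilde J_\eps$ we need to interpolate between the two sides of \eqref{blow}. This is done by the following lemma, whose proof is given in Section \ref{interp}.

\begin{lemm}\label{flat}
Let $\Omega$ be an open neighbourhood of $0$ in $\Heis$, and let $J\in\cJ(\Omega,H_0)$ satisfy $J(0)=J_0$. If $n\geq2$, assume that $J$ is induced near $0$ by an embedding into $\C^{n+1}$. Then, for small $\eps>0$, there is $K_\eps\in\cJ(\delta_\eps^{-1}\Omega,H_0)$ such that
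$$K_\eps=J_0\text{ on }B_2,\qquad K_\eps=\delta_\eps^*J\text{ outside }B_3,\qquad K_\eps\underset{\eps\to0}{\longrightarrow}J_0\text{ in }C^\infty_{\mathrm{loc}}(\Heis).$$
\end{lemm}

\begin{proof}[Proof of Theorem \ref{main}]
Write $Y=Y_{CR}(M,H,J)$.

\medskip\noindent\emph{The structures.}
Choose $S_i\in\Sp$ such that $(\varphi_iS_i)^*J$ equals $J_0$ at the origin. By Theorem \ref{embed}, Lemma \ref{flat} applies to this structure and gives a family $K_{i,\eps}$. Set $\psi_i=\varphi_iS_i\delta_\eps$, and replace $J$ with $(\psi_i)_*K_{i,\eps}$ on $\psi_i(B_3)$. The new structure on $M$ is smooth, and it reads $J_0$ on $B_2$ in both charts $\psi_i$. As $R$ preserves $J_0$, it descends to an SPCR structure $\tilde J_\eps$ on $M_\eps:=M(\psi_1,\psi_2)$. By Lemma \ref{indep}, $M_\eps$ is contactomorphic to $(\tilde M,\tilde H)$, so we may work on $M_\eps$.

\medskip\noindent\emph{The angle function.}
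Fix $\eta\in C_c^\infty((-2,2))$ equal to $\pi/2$ on $[-1,1]$. For $l\geq2$, define on $\Heis\setminus\{0\}$
$$\alpha=\eta\Big(\frac{\log\rho}{l}\Big),\qquad N=\{e^{-2l}\leq\rho\leq e^{2l}\}.$$
For the structure $(J_0,\theta_0)$, homogeneity gives $|d_b\alpha|\leq C/(l\rho)$, with $C$ independent of $l$. The measure $\rho^{-2n-2}dV$ is invariant under dilations, so its mass on $N$ is proportional to $l$. Therefore
\begin{equation}\label{cap}
c_l:=\Big(\int_N|d_b\alpha|_{J_0}^{2n+2}\,dV\Big)^{\frac1{n+1}}=O\Big(l^{-\frac{2n+1}{n+1}}\Big)\underset{l\to\infty}{\longrightarrow}0.
\end{equation}

Now fix $l$. For small $\eps$, the maps $\psi_1$ on $\{\rho>\frac12\}$ and $\psi_2R$ on $\{\rho<2\}$ fit together into a contact embedding of a neighbourhood of $N$ into $M_\eps$. We regard $N$ as a subset of $M_\eps$, extend $\alpha$ by zero, and choose a contact form on $M_\eps$ equal to $\theta_0$ on $N$. The construction has two properties.
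\begin{enumerate}
\item[(a)] The complement in $M_\eps$ of $\{\frac13\leq\rho\leq3\}\subset N$ is CR isomorphic to an open subset of $(M,H,J)$, namely $M\setminus(\psi_1(B_3)\cup\psi_2(B_3))$.
\item[(b)] On $N$, the structure $\tilde J_\eps$ is $K_{1,\eps}$ where $\rho>\frac12$, and $R^*K_{2,\eps}$ where $\rho<2$. Hence it tends to $J_0$ in $C^\infty(N)$.
\end{enumerate}
Since $N$ is a fixed compact set and $\Scal(J_0,\theta_0)=0$, (b) provides numbers $\kappa=\kappa(\eps)\in(0,1)$, tending to $0$ with $\eps$, such that on $N$
\begin{equation}\label{close}
(1-\kappa)|\cdot|^2_{J_0}\leq|\cdot|^2_{\tilde J_\eps}\leq(1+\kappa)|\cdot|^2_{J_0},\qquad\|\Scal(\tilde J_\eps,\theta_0)\|_{L^{n+1}(N)}\leq\kappa.
\end{equation}

\medskip\noindent\emph{The splitting.}
Let $f\in C^\infty(M_\eps)$ with $\|f\|_q=1$, and set
$$u=f\cos\alpha,\qquad v=f\sin\alpha.$$
Then $u^2+v^2=f^2$ and $|d_bu|^2+|d_bv|^2=|d_bf|^2+f^2|d_b\alpha|^2$. By H\"older's inequality and \eqref{close},
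\begin{equation}\label{ims}
E(u)+E(v)=E(f)+q\int_Nf^2|d_b\alpha|^2\,dV\leq E(f)+2qc_l.
\end{equation}
The function $u$ vanishes on $\{e^{-l}\leq\rho\leq e^l\}$, and $e^l>3$. So (a) gives
\begin{equation}\label{eu}
E(u)\geq Y\|u\|_q^2.
\end{equation}
The function $v$ is supported in the interior of $N$, and $\|v\|_q\leq1$. So \eqref{close}, H\"older's inequality and the definition of $Y_0$ give
\begin{equation}\label{ev}
E(v)\geq(1-\kappa)E_{J_0,\theta_0}(v)-\kappa\geq Y_0\|v\|_q^2-\kappa(Y_0+1).
\end{equation}
To add these two bounds, observe that
\begin{equation}\label{elem}
ax+by\geq a\qquad\text{if }\ b\geq\max(a,0),\quad x,y\in[0,1],\quad x+y\geq1.
\end{equation}
Indeed, the left-hand side is at least $a(x+y)$ when $a\geq0$, and at least $ax$ when $a<0$. The triangle inequality in $L^{q/2}$ gives
$$\|u\|_q^2+\|v\|_q^2=\|u^2\|_{q/2}+\|v^2\|_{q/2}\geq\|f^2\|_{q/2}=1.$$
Thus $Y\|u\|_q^2+Y_0\|v\|_q^2\geq Y$, by Lemma \ref{upper} and \eqref{elem}. Combining this with \eqref{ims}, \eqref{eu} and \eqref{ev}, and taking the infimum over $f$, we obtain
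$$Y_{CR}(\tilde M,\tilde H,\tilde J_\eps)\geq Y-\kappa(Y_0+1)-2qc_l.$$
The lower limit as $\eps\to0$ is therefore at least $Y-2qc_l$. The structures $\tilde J_\eps$ do not depend on $l$, so we conclude by letting $l\to\infty$ and using \eqref{cap}.
\end{proof}

\begin{rk}
The corresponding intermediate result, \cite[Theorem 5.1]{Die21}, is written without a limit. Its proof gives the inequality up to an arbitrarily small error, as in Theorem \ref{main}, and only this form is needed for $\sigma_c$.
\end{rk}

\subsection{Local interpolation}\label{interp}

For $n=1$ we use the interpolation formula of \cite{Die21}, with an arbitrary cut-off. For $n\geq2$ we interpolate between embeddings, a variant of the gluing of defining functions in \cite{BR09,Die21}. Gray's theorem then restores the contact distribution, as it does in the continuity argument of \cite{ST25}.

\begin{proof}[Proof of Lemma \ref{flat}]
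Fix a smooth function $\chi:\Heis\to[0,1]$ equal to $0$ on $B_2$ and to $1$ outside $B_3$.

If $n=1$, set $K_\eps(x)=J(\delta_{\eps\chi(x)}x)$, where $\delta_0x=0$. Its values are compatible complex structures, and there is no integrability condition. It is smooth in $(\eps,x)$ up to $\eps=0$, where it equals $J_0$. The three properties follow.

If $n\geq2$, let $F=(F',F'')$ be an embedding into $\C^n\times\C$ which induces $J$ near $0$. At the origin, the components of $dF$ and the forms $dz_1,\dots,dz_n,dt$ are two bases of the annihilator of $T^{0,1}$. After composing $F$ with an invertible complex affine map, we may thus assume that $F(0)=0$ and $dF(0)=(dz,dt)$. For small $\eps>0$, the map
$$F_\eps(z,t):=\left(\eps^{-1}F'(\eps z,\eps^2t),\ \eps^{-2}F''(\eps z,\eps^2t)\right)$$
induces $(H_0,\delta_\eps^*J)$ on $B_4$. By Taylor's formula, this family extends smoothly to $\eps=0$, with
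$$F_0(z,t)=(z,t+Q(z)),$$
where $Q$ is a homogeneous quadratic polynomial in $z,\bar z$. In particular $F_0$ is an immersion, and by \eqref{blow} it induces $(H_0,J_0)$. Set
$$G_\eps:=(1-\chi)F_0+\chi F_\eps.$$
Since $G_0=F_0$, for small $\eps\geq0$ the map $G_\eps$ is an immersion of $B_4$, and the integrable structure $(H_\eps,I_\eps)$ it induces is strictly pseudoconvex. This structure depends smoothly on $\eps$. It equals $(H_0,J_0)$ when $\eps=0$ and also on $B_2$, and it equals $(H_0,\delta_\eps^*J)$ outside $B_3$.

Apply Theorem \ref{gray} to the family $(H_\eps)$ on the interior of $B_4$, with $C=\{2\leq\rho\leq3\}$, and set $K_\eps=g_\eps^*I_\eps$. This is an integrable complex structure on $H_0$, equal to $J_0$ on $B_2$ and to $\delta_\eps^*J$ outside $B_3$. It is smooth in $\eps$ and $K_0=J_0$, so its Levi form is also positive on $C$ for small $\eps$. Extend it by $\delta_\eps^*J$ to the rest of $\delta_\eps^{-1}\Omega$. The convergence to $J_0$ follows from the smoothness in $\eps$ near $B_3$, and from \eqref{blow} elsewhere.
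\end{proof}

\subsection{Connected sum}

It remains to estimate the invariant of a disjoint union. The computation is the same as in \cite{Kob87,Die21}.

\begin{proof}[Proof of Theorem \ref{sum}]
Let $J_i\in\cJ(M_i,H_i)$ and $Y_i=Y_{CR}(M_i,H_i,J_i)$. Given a smooth function $f$ on $M_1\sqcup M_2$ with $\|f\|_q=1$, set $x_i=\|f|_{M_i}\|_q^2$. Then
$$E(f)\geq Y_1x_1+Y_2x_2,\qquad x_1^{\frac{n+1}n}+x_2^{\frac{n+1}n}=1.$$
We claim that $Y_1x_1+Y_2x_2\geq\Phi(Y_1,Y_2)$. If $Y_1,Y_2\leq0$, this is H\"older's inequality. Otherwise it is \eqref{elem} with $a=\min(Y_1,Y_2)$ and $b=\max(Y_1,Y_2)$, since $x_1,x_2\in[0,1]$ and $x_1+x_2\geq1$. Theorem \ref{handle} now gives
$$\sigma_c\big((M_1,H_1)\#(M_2,H_2)\big)\geq\sigma_c\big((M_1,H_1)\sqcup(M_2,H_2)\big)\geq\Phi(Y_1,Y_2).$$
The function $\Phi$ is continuous, and the $\sigma_i$ are finite by Lemma \ref{upper}. Choosing the $J_i$ so that $Y_i\to\sigma_i$ finishes the proof.
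\end{proof}

\end{document}
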